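\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}

\def\Rp{\mathbb{R}_+}
\def\Rpn{\Rp^n}
\def\Rpnn{\Rp^{n\times n}}
\def\supp{\operatorname{supp}}
\def\spann{\operatorname{span}}
\def\core{\operatorname{core}}
\def\lcm{\operatorname{lcm}}
\def\crit{{\mathcal C}}
\def\digr{{\mathcal G}}
\def\one{\mathbf{1}}

\begin{document}

\title{Backward orbits and the two cores of a nonnegative matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Butkovi\v{c},
Schneider, Sergeev and Tam on the core of a nonnegative matrix, in
nonnegative algebra and in max algebra at once. The first identifies
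the core with the sum of the eigencones of the matrix powers, and the
second determines the exact period of these eigencones. A vector of
the core starts a backward orbit, and a pair of monotone limits splits
off from this orbit one periodic summand for each class. The only
spectral fact quoted is that an irreducible matrix has a positive
eigenvector.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix $A$ with nonnegative entries acts on $\Rpn$ in two
ways, according to whether the sum of two numbers is taken to be their
ordinary sum ({\bf nonnegative algebra}) or the larger of them
({\bf max algebra}). In either case the images of $\Rpn$ under
$A,A^2,\ldots$ decrease, and their intersection is the {\bf core} of
$A$.

In nonnegative algebra the core was introduced by Pullman~\cite{Pul}
and described in detail by Tam and Schneider~\cite{TS}. Butkovi\v{c},
Schneider, Sergeev and Tam~\cite{BSST} proved, in both algebras, that
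it is the sum of the eigencones of the powers of $A$, and that these
eigencones repeat with a period which can be read off the weighted
graph of $A$. Their proof, on which the sequel~\cite{BSS} relies, has
two parts. The first follows Pullman: the core is finitely generated,
$A$ maps it onto itself, and so $A$ permutes its extremal rays. The
second part finds the period. It compares the classes and critical
graphs of all powers of $A$ and describes the extremals of their
eigencones; in max algebra it also uses Kleene stars, strict
visualization and Nachtigall's theorem on critical columns.

The purpose of this paper is to replace both parts by one argument,
which needs none of these tools. We work with {\em backward orbits},
that is, nonnegative sequences satisfying $x(t)=Ax(t+1)$. Cut such an
orbit as $x=x'+x''$, where $x'$ is its restriction to a class that is
final within its support. Then in
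\[
x(0)=A^sx'(s)+A^sx''(s)
\]
the first term increases with $s$ and the second decreases. The first
limit is an eigenvector of a power of $A$, and the exponent is the
cyclicity attached to the chosen class. The second limit starts a
backward orbit with smaller support, so induction applies. Nothing is
subtracted, which is why the argument works in both algebras. Since
the correct exponents appear from the start, the periodicity of the
eigencones becomes a consequence of the description of the core,
whereas in~\cite{BSST} it is an ingredient.

Several ideas used here are known. The splitting is modelled on the
Riesz decomposition for Markov chains~\cite{KSK}; see~\cite{AGW} for
max-plus potential theory. Ordinary eigenvectors are decomposed class
by class in Frobenius--Victory theory~\cite{Sch}, and again in work on
graph algebras such as~\cite{CT}. In nonnegative algebra, backward
orbits encode invariant measures on Bratteli diagrams~\cite{BKMS},
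where their description is taken from~\cite{TS}. The boundedness
argument in Lemma~\ref{l:orbit} is the one used for surjectivity
in~\cite[Proposition~4.4]{BSST}, after Pullman.
Lemma~\ref{l:irr} is a weak form of the Perron--Frobenius limit
theorem~\cite{Sen} and of the cyclicity theorem of Cohen, Dubois,
Quadrat and Viot~\cite{CDQV}. We prove it directly, by the classical
contraction estimate for stochastic matrices and a maximum principle.
The latter is also the main tool of Akian and Gaubert~\cite{AG}, who
showed that periodic orbits of a convex monotone homogeneous map have
lengths dividing the cyclicity of its critical graph. Our contribution
is the use of the splitting to obtain both main theorems
of~\cite{BSST}. The further results of that paper, such as the list of
extremals of the core, are neither used nor reproved.

The paper is arranged in the following way. Section~\ref{s:prel}
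collects the definitions and classical facts, and Section~\ref{s:key}
states the two theorems. The core is treated in Section~\ref{s:core}
and the sequence of eigencones in Section~\ref{s:eigencones}.
Section~\ref{s:example} carries out the splitting on an example.

\section{Preliminaries}
\label{s:prel}

Every statement is made for both algebras unless one is named. Sums of
vectors and products involving matrices are formed in the algebra at
hand; these operations are monotone and continuous. Differences,
absolute values, inequalities and limits have their ordinary entrywise
meaning. We write $\one$ for the vector of ones and $\supp x$ for the
set of indices with $x_i>0$.

\subsection{Associated graphs and cyclicity}
\label{ss:graphs}

The graph $\digr(A)$ of $A\in\Rpnn$ has an edge $(i,j)$ of weight
$a_{ij}$ whenever $a_{ij}>0$. Paths may repeat nodes, a {\em cycle} is
a closed path of positive length, and the weight of a path is the
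product of the weights of its edges. The entry $a^{(t)}_{ij}$ of $A^t$
is the sum, in the algebra, of the weights of the paths of length $t$
from $i$ to $j$.

A {\em class} of $A$ is the node set of a strongly connected component
of $\digr(A)$, and $A$ is {\em irreducible} if it has only one class.
We write $A_{\mu\nu}$ and $x_\mu$ for the blocks corresponding to
classes $\mu,\nu$, and call $\nu$ {\em trivial} if $A_{\nu\nu}=0$. A
node or class has {\em access} to another if a path, possibly of
length $0$, leads from the first to the second. Access is a partial
order on classes, written $\mu\to\nu$. The set of nodes with access to
$\nu$ is denoted by $M_\nu$.

The {\em cyclicity} $d$ of a strongly connected graph with at least
one edge is the gcd of the lengths of its cycles. Its nodes fall into
nonempty {\em cyclic classes} $\Gamma_r$, $r\in\mathbb{Z}/d\mathbb{Z}$,
and each edge leads from some $\Gamma_r$ to $\Gamma_{r+1}$. If $N$ is
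a large enough multiple of $d$, then for all $i,j$ in the same cyclic
class there is a path of length $N$ from $i$ to $j$;
see~\cite[Section~3.4]{BR}. The cyclicity of a disjoint union of such
graphs is the lcm of their cyclicities.

\subsection{Elements of Perron--Frobenius theory}
\label{ss:pf}

We quote the following theorem; see~\cite{Sen} for nonnegative algebra
and~\cite[Chapter~4]{But} for max algebra.

\begin{theorem}
\label{t:pf}
If $A$ is irreducible, there are positive vectors $u,\pi$ and a number
$\rho\geq0$, the {\em Perron root}, with $Au=\rho u$ and
$\pi^TA=\rho\pi^T$. If $A\neq0$ then $\rho>0$, and in max algebra
$\rho$ is then the greatest geometric mean of the edge weights along a
cycle.
\end{theorem}

Let $\rho_\nu$ be the Perron root of $A_{\nu\nu}$. To a nontrivial
class $\nu$ we attach a graph $\crit_\nu$, whose cyclicity is denoted
by $\sigma_\nu$. In nonnegative algebra $\crit_\nu=\digr(A_{\nu\nu})$.
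In max algebra $\crit_\nu$ is the {\em critical graph} of
$A_{\nu\nu}$, the union of the cycles in $\nu$ with geometric mean
$\rho_\nu$; these cycles are called {\em critical}. A nontrivial class
$\nu$ is {\em spectral} if every class $\mu\neq\nu$ with $\mu\to\nu$
satisfies
\begin{equation}
\label{e:spectral}
\rho_\mu<\rho_\nu\quad\text{(nonnegative algebra)},\qquad
\rho_\mu\leq\rho_\nu\quad\text{(max algebra)}.
\end{equation}
In both algebras,~\eqref{e:spectral} says that the series
$\sum_{t\geq0}(\rho_\mu/\rho_\nu)^t$ converges.

Let $\rho>0$ and let $X$ be a diagonal matrix with positive diagonal.
The {\em scaling} $A\mapsto\rho^{-1}X^{-1}AX$ divides all Perron roots
by $\rho$, and preserves the spectral classes and the graphs
$\crit_\nu$. By Theorem~\ref{t:pf}, a nonzero irreducible matrix can
be scaled to be {\em stochastic}, meaning that $A\one=\one$. In max
algebra all entries are then at most $1$, and a cycle is critical
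exactly when all its edges have weight $1$.

The next lemma is classical too
(\cite[Theorem~3.7]{Sch}, \cite[Section~4.5]{But}). We include its
proof for completeness.

\begin{lemma}
\label{l:fv}
A nontrivial class $\nu$ is spectral if and only if $Av=\rho_\nu v$
for some $v\in\Rpn$ with $\supp v=M_\nu$.
\end{lemma}

\begin{proof}
Assume $\rho_\nu=1$. For $v$ supported in $M_\nu$, the equation $Av=v$
reads
\[
v_\nu=A_{\nu\nu}v_\nu,\qquad
v_\mu=A_{\mu\mu}v_\mu+b_\mu\quad(\mu\to\nu,\ \mu\neq\nu),
\]
where $b_\mu=\sum A_{\mu\kappa}v_\kappa$, summed over the classes
$\kappa\neq\mu$ with $\mu\to\kappa\to\nu$. If these $v_\kappa$ are
positive, then $b_\mu\neq0$. Given $v$ as in the statement, multiply
the equation for $v_\mu$ by a positive left eigenvector $\pi^T$ of
$A_{\mu\mu}$. We get $\pi^Tv_\mu=\rho_\mu\pi^Tv_\mu+\pi^Tb_\mu$, which
implies~\eqref{e:spectral}. Conversely, if $\nu$ is spectral, take a
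positive eigenvector $v_\nu$ of $A_{\nu\nu}$ and define
$v_\mu=\sum_{t\geq0}A_{\mu\mu}^tb_\mu$ recursively. The series
converges because $b_\mu$ lies below a positive eigenvector of
$A_{\mu\mu}$, and its sum is positive because $A_{\mu\mu}$ is
irreducible.
\end{proof}

\section{Notation and key results}
\label{s:key}

For $A\in\Rpnn$ and $\rho>0$ we use the following notation. A sum of
cones consists of all finite sums of their elements, and an empty sum
is $\{0\}$.
\[
\begin{array}{ll}
\text{Column span} & \spann(A)=\{Az\colon z\in\Rpn\}\\[2pt]
\text{Core} & \core(A)=\bigcap_{t\geq1}\spann(A^t)\\[2pt]
\text{Eigencone} & V(A,\rho)=\{x\in\Rpn\colon Ax=\rho x\}\\[2pt]
\text{Nonzero eigenvalues} &
  \Lambda(A)=\{\rho>0\colon V(A,\rho)\neq\{0\}\}\\[2pt]
\text{Sum of eigencones} &
  V^\Sigma(A)=\sum_{\rho\in\Lambda(A)}V(A,\rho)\\[2pt]
\text{Cyclicity of an eigenvalue} &
  \sigma_\rho=\lcm\{\sigma_\nu\colon \nu\text{ spectral},\
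  \rho_\nu=\rho\}\\[2pt]
\text{Global cyclicity} &
  \sigma_\Lambda=\lcm\{\sigma_\rho\colon\rho\in\Lambda(A)\}
\end{array}
\]
An empty lcm is $1$. By Lemma~\ref{l:fv}, $\rho_\nu\in\Lambda(A)$ for
every spectral $\nu$, so $\sigma_\nu$ divides $\sigma_\Lambda$.

These cyclicities agree with those of~\cite{BSST}. In max algebra,
$\sigma_\rho$ is defined there as the cyclicity of the critical graph
of the submatrix on the nodes with access to a spectral class of root
$\rho$. All classes of that submatrix have root at most $\rho$, and
those with root $\rho$ are spectral. Its critical graph is therefore
the disjoint union of the $\crit_\nu$ with $\nu$ spectral and
$\rho_\nu=\rho$.

We can now state the two theorems of~\cite{BSST}. {\em The period} of
a sequence $\{\Omega_k\}_{k\geq1}$ is the least $p\geq1$ such that
$\Omega_{k+p}=\Omega_k$ for all $k\geq1$.

\begin{maintheorem}
\label{t:core}
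For every $A\in\Rpnn$,
\[
\core(A)=\sum_{k\geq1,\ \rho\in\Lambda(A)}V(A^k,\rho^k)
=V^\Sigma(A^{\sigma_\Lambda}).
\]
\end{maintheorem}

\begin{maintheorem}
\label{t:period}
For every $A\in\Rpnn$ the following hold.
\begin{itemize}
\item[{\rm (i)}] If $\rho\in\Lambda(A)$, the sequence
$\{V(A^k,\rho^k)\}_{k\geq1}$ has period $\sigma_\rho$, and each of its
terms is contained in $V(A^{\sigma_\rho},\rho^{\sigma_\rho})$.
\item[{\rm (ii)}] The sequence $\{V^\Sigma(A^k)\}_{k\geq1}$ has period
$\sigma_\Lambda$, and each of its terms is contained in
$V^\Sigma(A^{\sigma_\Lambda})$.
\end{itemize}
\end{maintheorem}

\section{Two cores}
\label{s:core}

\subsection{Backward orbits}

A {\em backward orbit} of $A$ is a sequence $x=\{x(t)\}_{t\geq0}$ in
$\Rpn$ such that $x(t)=Ax(t+1)$ for all $t$. Its {\em support},
$\supp x$, is the union of the supports of its terms. Under a scaling,
$x(t)$ becomes the backward orbit $\rho^tX^{-1}x(t)$.

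\begin{lemma}
\label{l:orbit}
Every $z\in\core(A)$ is the term $x(0)$ of a backward orbit.
\end{lemma}

\begin{proof}
Write $z=A^kz^{(k)}$ for each $k$, and put
$x^{(k)}(t)=A^{k-t}z^{(k)}$ for $0\leq t\leq k$. If $k\geq t+n$, then
\[
z=A^{t+n}x^{(k)}(t+n),\qquad x^{(k)}(t)=A^nx^{(k)}(t+n).
\]
Suppose that column $j$ of $A^n$ is nonzero. Then a path of length $n$
ends at $j$. It contains a cycle, so paths of every length end at $j$,
and column $j$ of $A^{t+n}$ is nonzero too. Hence the first equation
bounds entry $j$ of $x^{(k)}(t+n)$ independently of $k$. By the second
equation, $x^{(k)}(t)$ is bounded in $k$. A diagonal argument gives a
subsequence along which $x^{(k)}(t)$ converges for every $t$, and the
limits form the required orbit.
\end{proof}

\subsection{The irreducible case}

\begin{lemma}
\label{l:irr}
Let $A\neq0$ have a single class $\nu$, and put $\rho=\rho_\nu$,
$\sigma=\sigma_\nu$. Then every backward orbit satisfies
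$x(t)=\rho^\sigma x(t+\sigma)$ for all $t$.
\end{lemma}

\begin{proof}
After scaling, $A$ is stochastic and $\rho=1$. Let $\Gamma$ be a
cyclic class of a component of $\crit_\nu$, and let $m(t)$ and $M(t)$
be the least and the greatest of the numbers $x_i(t)$, $i\in\Gamma$.
Take a multiple $N$ of $\sigma$ such that $\crit_\nu$ has a path of
length $N$ from every node of $\Gamma$ to every node of $\Gamma$. For
some $\epsilon>0$ and all $t$,
\begin{equation}
\label{e:contract}
m(t)\geq m(t+\sigma),\qquad
m(t)-m(t+N)\geq\epsilon\bigl(M(t+N)-m(t+N)\bigr).
\end{equation}
Indeed, {\bf in nonnegative algebra} the rows of $A^\sigma$ and $A^N$
with indices in $\Gamma$ are probability vectors supported in
$\Gamma$, and we take $\epsilon=\min_{i,j\in\Gamma}a^{(N)}_{ij}$.
{\bf In max algebra}, $x_i(t)\geq x_j(t+s)$ whenever $\crit_\nu$ has a
path of length $s$ from $i$ to $j$. From $i\in\Gamma$ we reach some
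$j\in\Gamma$ with $s=\sigma$ and every $j\in\Gamma$ with $s=N$, so we
take $\epsilon=1$.

By the first inequality in~\eqref{e:contract}, $m(t)$ converges along
each residue class modulo $\sigma$. By the second, $M(t)$ has the same
limits. Thus for every node $i$ of $\crit_\nu$ the sequence $x_i(t)$
converges along each residue class, and in particular is bounded. All
coordinates are then bounded, since $A$ is irreducible and
$x_i(t)\geq a^{(s)}_{ij}x_j(t+s)$.

Put $\delta(t)=|x(t)-x(t+\sigma)|$. In both algebras
$\delta(t)\leq A\delta(t+1)$. So the finite vector
$\bar\delta=\limsup_t\delta(t)$ satisfies $\bar\delta\leq A\bar\delta$,
and it vanishes on the nodes of $\crit_\nu$. In nonnegative algebra
these are all the nodes. In max algebra, if $\bar\delta\neq0$, then
from each node where $\bar\delta$ is maximal an edge of weight $1$
leads to a node where it is again maximal. These edges contain a
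critical cycle, a contradiction. Hence $\delta(t)\to0$. But
$\max_i\delta_i(t)$ is nondecreasing because $A$ is stochastic, so
$\delta(t)=0$ for all $t$.
\end{proof}

\subsection{The general case}

The following lemma is the main step.

\begin{lemma}[Splitting]
\label{l:split}
Every nonzero backward orbit $x$ is the sum of backward orbits $y$ and
$w$ such that $\supp w\subsetneq\supp x$ and
$y(0)\in V(A^{\sigma_\nu},\rho_\nu^{\sigma_\nu})$ for some spectral
class $\nu$.
\end{lemma}

\begin{proof}
Among the classes meeting $\supp x$, choose a class $\nu$ with access
to none of the others. Write $x(t)=x'(t)+x''(t)$, where $x'(t)$
vanishes outside $\nu$ and $x''(t)$ vanishes on $\nu$. No edge leads
from $\nu$ to $\supp x\setminus\nu$, so
$x_\nu(t)=A_{\nu\nu}x_\nu(t+1)$. In particular $\nu$ is nontrivial,
and we may assume $\rho_\nu=1$. With $\sigma=\sigma_\nu$,
Lemma~\ref{l:irr} gives $x'(t+\sigma)=x'(t)$.

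We have
\[
Ax'(t+1)\geq x'(t),\qquad Ax''(t+1)\leq x''(t).
\]
On $\nu$ both are equalities. Outside $\nu$ they hold because
$x'(t)=0$ and $x''(t)=Ax(t+1)$ there. Consequently, in
\[
x(t)=A^sx'(t+s)+A^sx''(t+s)
\]
the first term is nondecreasing in $s$, the second is nonincreasing,
and both lie between $0$ and $x(t)$. Call their limits $y(t)$ and
$w(t)$. By continuity, $y$ and $w$ are backward orbits with sum $x$.
Since $w\leq x''$, the support of $w$ lies in $\supp x\setminus\nu$.
Since $x'$ is $\sigma$-periodic, so is $y$, and therefore
$A^\sigma y(0)=A^\sigma y(\sigma)=y(0)$.

It remains to see that $\nu$ is spectral. The vector
$v=y(1)+\dots+y(\sigma)$ satisfies $Av=v$. Its support lies in $M_\nu$
by the construction of $y$, and meets $\nu$ because $y\geq x'$. As
$Av=v$, the support contains every node with access to one of its
nodes. Thus $\supp v=M_\nu$, and Lemma~\ref{l:fv} applies.
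\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:core}]
Lemmas~\ref{l:orbit} and~\ref{l:split} give, by induction on the size
of the support of a backward orbit,
\begin{equation}
\label{e:key}
\core(A)\subseteq\sum_{\nu\text{ spectral}}
V(A^{\sigma_\nu},\rho_\nu^{\sigma_\nu}).
\end{equation}
Since $\rho_\nu\in\Lambda(A)$ and $\sigma_\nu$ divides
$\sigma_\Lambda$, the right-hand side is contained in both sums of the
theorem. Conversely, the core is closed under addition, and it
contains every $x$ with $A^kx=\lambda x$ and $\lambda>0$, because
$x=A^{kt}(\lambda^{-t}x)\in\spann(A^t)$ for all $t$. So it contains
both sums.
\end{proof}

\section{Sequence of eigencones}
\label{s:eigencones}

\subsection{Periodicity}

We first separate the eigenvalues occurring in~\eqref{e:key}. Write
$W_\rho=V(A^{\sigma_\rho},\rho^{\sigma_\rho})$.

\begin{lemma}
\label{l:sep}
Let $x\in V(A^k,\lambda^k)$ with $\lambda>0$. Suppose that
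$x=\sum_{\rho\in R}y^{(\rho)}$, where $R$ is a finite set of positive
numbers and $y^{(\rho)}\in V(A^l,\rho^l)$. Then $x=y^{(\lambda)}$ if
$\lambda\in R$, and $x=0$ otherwise.
\end{lemma}

\begin{proof}
Applying $(A/\lambda)^{klt}$ gives
$x=\sum_{\rho\in R}(\rho/\lambda)^{klt}y^{(\rho)}$ for all $t$. Hence
$y^{(\rho)}=0$ for $\rho>\lambda$. The terms with $\rho<\lambda$ tend
to $0$ as $t\to\infty$.
\end{proof}

\begin{corollary}
\label{c:incl}
For every $k\geq1$ we have
$\Lambda(A^k)=\{\rho^k\colon\rho\in\Lambda(A)\}$, and
$V(A^k,\rho^k)\subseteq W_\rho$ for all $\rho\in\Lambda(A)$.
\end{corollary}

\begin{proof}
Clearly $\rho\in\Lambda(A)$ implies $\rho^k\in\Lambda(A^k)$. Now let
$0\neq x\in V(A^k,\lambda^k)$ with $\lambda>0$. Then $x\in\core(A)$.
By~\eqref{e:key}, $x$ is a sum of vectors $y^{(\rho)}\in W_\rho$, where
$\rho$ runs over the roots of the spectral classes. Lemma~\ref{l:sep}
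with $l=\sigma_\Lambda$ shows that $\lambda$ is one of these roots, so
that $\lambda\in\Lambda(A)$, and that $x\in W_\lambda$.
\end{proof}

\subsection{Divisibility}

The last lemma shows that the exponents cannot be lowered.

\begin{lemma}
\label{l:sharp}
Let $\nu$ be a spectral class with root $\rho$. If
$W_\rho\subseteq V(A^p,\rho^p)$, then $\sigma_\nu$ divides $p$.
\end{lemma}

\begin{proof}
By scaling, assume that $\rho=1$ and that the eigenvector $v$ of
Lemma~\ref{l:fv} equals $1$ on $M_\nu$. Then $A_{\nu\nu}$ is
stochastic. Let $C$ be a component of $\crit_\nu$, with cyclicity $d$
and cyclic classes $\Gamma_r$. It suffices to show that $d$ divides
$p$.

The indicator vectors $e_r\in\Rpn$ of the sets $\Gamma_r$ satisfy
$Ae_{r+1}\geq e_r$. So $A^{dt}e_0$ is nondecreasing in $t$, and it is
bounded by $v$. Its limit $z$ satisfies $A^dz=z$, whence $z\in W_\rho$
and
\[
z=A^pz\geq A^pe_0\geq e_{-p}.
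\]
Suppose that $d$ does not divide $p$, and take $i\in\Gamma_{-p}$, so
that $z_i\geq1$. A path of length $dt$ from $i$ to $\Gamma_0$ stays in
$\nu$, but it cannot be a path of $C$.

{\bf In nonnegative algebra} $C=\digr(A_{\nu\nu})$, so there is no
such path and $z_i=0$. {\bf In max algebra} such a path has an edge of
weight less than $1$: otherwise a return path in $C$ would complete it
to a critical cycle, and it would lie in $C$. Thus $z_i$ is at most
the largest weight below $1$ of an edge in $\nu$ (or is $0$ if there
is no such edge). In both cases $z_i<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{t:period}]
Let $\rho\in\Lambda(A)$. By Corollary~\ref{c:incl},
\[
V(A^k,\rho^k)=\{x\in W_\rho\colon (A/\rho)^kx=x\},\qquad
V^\Sigma(A^k)=\sum_{\rho\in\Lambda(A)}V(A^k,\rho^k).
\]
Since $(A/\rho)^{\sigma_\rho}$ fixes $W_\rho$ pointwise, the first
cone depends only on $k$ modulo $\sigma_\rho$. Hence the second
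depends only on $k$ modulo $\sigma_\Lambda$, and it is contained in
$\sum_\rho W_\rho=V^\Sigma(A^{\sigma_\Lambda})$. Only the minimality
of the periods remains to be shown.

(i): If the sequence repeats after $p$ steps, then
$V(A^p,\rho^p)=V(A^{p\sigma_\rho},\rho^{p\sigma_\rho})=W_\rho$.
Lemma~\ref{l:sharp}, applied to each spectral class with root $\rho$,
shows that $\sigma_\rho$ divides $p$.

(ii): If the sequence repeats after $p$ steps, then
$V^\Sigma(A^p)=V^\Sigma(A^{p\sigma_\Lambda})\supseteq W_\rho$ for
every $\rho\in\Lambda(A)$. By Lemma~\ref{l:sep},
$W_\rho\subseteq V(A^p,\rho^p)$. By Lemma~\ref{l:sharp} every
$\sigma_\rho$ divides $p$, and so does $\sigma_\Lambda$.
\end{proof}

\section{Example}
\label{s:example}

For $\alpha>0$ consider
\[
A=\begin{pmatrix}0&1&0\\1&0&0\\1&0&\alpha\end{pmatrix}.
\]
The class $\nu=\{1,2\}$ has root $1$ and cyclicity $2$. It is accessed
by the class $\{3\}$, which has root $\alpha$ and is always spectral.
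Let $x$ be a backward orbit with $x_\nu(0)=(a,b)\neq0$. The splitting
of Lemma~\ref{l:split} is
\[
y(0)=(a,\ b,\ b+\alpha a+\alpha^2b+\alpha^3a+\cdots),\qquad
w(t)=(0,\ 0,\ c\,\alpha^{-t})
\]
for some $c\geq0$, and the series must converge.

{\bf In nonnegative algebra} this requires $\alpha<1$, and the core is
then generated by $(1-\alpha^2,0,\alpha)$, $(0,1-\alpha^2,1)$ and
$(0,0,1)$. {\bf In max algebra} it requires $\alpha\leq1$, and the
core is then generated by $(1,0,\alpha)$, $(0,1,1)$ and $(0,0,1)$. For
all other $\alpha$ the core is the ray through $(0,0,1)$. In
particular, at $\alpha=1$ the sequence of eigencones has period $1$ in
nonnegative algebra and period $2$ in max algebra.

\end{document}
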